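\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pcal}{\mathcal{P}}
\renewcommand{\phi}{\varphi}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}[section]

\title[Lattice paths and tensor powers without stationary phase]
{Lattice paths and multiplicities in tensor powers without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formulas of Tate and Zelditch for
weighted lattice paths and for multiplicities in the tensor powers
$V_\lambda^{\otimes N}$ of a representation of a compact Lie group. The
Fourier integrand is compared with a Gaussian everywhere at once, by
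Taylor's formula for $z^N$. The integral is never split and its integrand
is never written as an exponential. Together with the maximum principle,
the same estimate gives a formula for irreducible multiplicities that is
uniform up to the walls of the Weyl chamber and implies Biane's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note concerns the pointwise asymptotics, as $N\to\infty$, that Tate and
Zelditch \cite{TZ} obtained for
\begin{itemize}
\item the multiplicity $m_N(\lambda;\nu)$ of a weight $\nu$ in
$V_\lambda^{\otimes N}$, where $V_\lambda$ is an irreducible representation
of a compact connected Lie group $G$;
\item the multiplicity $a_N(\lambda;\mu)$ of the irreducible $V_\mu$ in
$V_\lambda^{\otimes N}$;
\item the weighted number $\pcal_N^c(\gamma)$ of $N$-step lattice paths from
$0$ to $\gamma$.
\end{itemize}
Their main theorem evaluates $\pcal_N^c$ and $m_N$ with relative error
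$O(N^{-1})$. It appears below, in a uniform version, as Theorems~\ref{PLD}
and~\ref{WLD}. Our purpose is to simplify its proof.

The lattice path formula has a long history in probability, going back to
Cram\'er's tilting \cite{C} and the saddle point approximations of Daniels,
Good and Richter \cite{D,Go,R}. One writes $\pcal_N^c(\gamma)$ as an integral
of $\phi^N$ over a torus, where $\phi$ is the characteristic function of a
tilted step. We keep this classical first move. The proofs we know then
isolate small neighborhoods of the maxima of $|\phi|$, expand $\log\phi$
there, exponentiate the expansion, and estimate the rest of the torus
separately. This is done explicitly in \cite{T1}, through H\"ormander's
stationary phase theorem in \cite{TZ}, and through a quoted Edgeworth
expansion in the usual probabilistic argument.

We replace all of these steps by the inequality
\begin{equation}\label{taylor}
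|u^N-v^N-N(u-v)v^{N-1}|\le \tbinom N2\,|u-v|^2\,r^{N-2}
\qquad(|u|,|v|\le r,\ N\ge2),
\end{equation}
which is Taylor's formula for $z^N$ on the segment $[v,u]$. It is applied at
every point of $\R^m$, with $u=\phi$ and $v$ a Gaussian. Expanding an $N$-th
power about a Gaussian in powers of $u-v$ is an idea of Bergstr\"om
\cite{Be}. The resulting proof of the main theorem occupies
\S\ref{prep}--\S\ref{mainproof} and uses only calculus.

We now fix notation. Let $L$ be a lattice in a real vector space $X$ of
dimension $m\ge1$, with duals $L^*\subset X^*$. Let $S\subset L^*$ be a finite
set whose differences span $X^*$, let $P^o$ be the interior of its convex
hull, and let $c:S\to(0,\infty)$. Put
\[
k(w)=\sum_{\beta\in S}c(\beta)e^{\ip{\beta,w}},\qquad
k(w)^N=\sum_\gamma\pcal_N^c(\gamma)e^{\ip{\gamma,w}}\qquad(w\in X\otimes\C),
\]
where the pairing is complex bilinear. The differences of elements of $S$
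generate a lattice $L(S)^*\subset L^*$. Its dual is $L(S)$, and
$\Pi(S)=L(S)/L$. We call $\gamma$ \emph{admissible} (for $N$) if
$\gamma\in N\beta+L(S)^*$ for one, hence every, $\beta\in S$. At all other
points $\pcal_N^c$ vanishes.

For $\tau\in X$, the probability vector
$p_\beta(\tau)=c(\beta)e^{\ip{\beta,\tau}}/k(\tau)$ has mean and covariance
\[
\mu_P(\tau)=\nabla\log k(\tau),\qquad H(\tau)=\nabla^2\log k(\tau).
\]
The map $\mu_P:X\to P^o$ is a diffeomorphism (Lemma~\ref{moment}). For
$x\in P^o$ set
\[
\tau(x)=\mu_P^{-1}(x),\qquad
\delta(x)=\log k(\tau(x))-\ip{x,\tau(x)},\qquad A(x)=H(\tau(x)).
\]
Determinants of forms on $X$ are always taken in a basis of $L$. Theorem
numbers in \cite{TZ} refer to the arXiv version of May 2003.

\subsection{Statements of results on weight multiplicities}

Let $G$ be nonabelian, with maximal torus $T$, Weyl group $W$, positive roots
$\Phi_+$ and half-sum $\rho$. Let $X$ be the span of the coroots, so that
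$X^*$ is the span of the roots. Let $L^*$ be the lattice of weights of $T$
lying in $X^*$, let $\Lambda^*$ be the root lattice, and put
$\Pi(G)=\Lambda/L$, where $\Lambda$ is dual to $\Lambda^*$. We assume that no
simple ideal of the Lie algebra acts trivially on $V_\lambda$. This holds
whenever $\lambda$ is in the open Weyl chamber, the case treated in \cite{TZ}.

Write $M_\lambda$ for the set of weights of $V_\lambda$, and $Q(\lambda)^o$
for the interior of its convex hull in $\lambda+X^*$. We apply the notation
above to
\begin{equation}\label{data}
S=M_\lambda-\lambda,\qquad c(\mu-\lambda)=m_1(\lambda;\mu),
\end{equation}
and write $\tau_\lambda(x),\delta_\lambda(x),A_\lambda(x)$ for the values of
$\tau,\delta,A$ at $x-\lambda$. The mean of the weights of $V_\lambda$,
counted with multiplicity, is $Q^*(\lambda)$, and
$A_\lambda=A_\lambda(Q^*(\lambda))$. Both $m_N(\lambda;\cdot)$ and
$a_N(\lambda;\cdot)$ vanish outside $N\lambda+\Lambda^*$.

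\subsubsection{Central limit region}
For $d\in X^*$ we abbreviate
\[
\varepsilon_N(d)=(1+|d|)N^{-1}+|d|^3N^{-2}.
\]

\begin{maintheo}\label{WCL}
If $\nu=NQ^*(\lambda)+d\in N\lambda+\Lambda^*$ and $|d|=O(N^{2/3})$, then
\[
m_N(\lambda;\nu)=
\frac{|\Pi(G)|(\dim V_\lambda)^N e^{-\ip{A_\lambda^{-1}d,d}/2N}}
{(2\pi N)^{m/2}\sqrt{\det A_\lambda}}\bigl(1+O(\varepsilon_N(d))\bigr).
\]
If $G$ is semisimple, then $Q^*(\lambda)=0$.
\end{maintheo}

This contains Theorems 4 and 2.8 of \cite{TZ}.

\subsubsection{Large deviations region}

\begin{maintheo}\label{WLD}
Fix a compact set $K\subset Q(\lambda)^o$ and $R\ge0$. Uniformly over
$x\in K$ and $f\in X^*$ with $|f|\le R$ and $Nx+f\in N\lambda+\Lambda^*$,
\[
m_N(\lambda;Nx+f)=
\frac{|\Pi(G)|\,e^{N\delta_\lambda(x)-\ip{f,\tau_\lambda(x)}}}
{(2\pi N)^{m/2}\sqrt{\det A_\lambda(x)}}\bigl(1+O(N^{-1})\bigr).
\]
\end{maintheo}

Taking $x\in M_\lambda$ and $f\in\Lambda^*$ gives \cite[Theorem 5]{TZ}.
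Taking $x=\nu/N$ and $f=0$ gives \cite[Theorem 6]{TZ}.

\subsection{Statements of results on irreducible multiplicities}

In the central region the answer is due to Biane \cite{Bi}; see
\cite[Theorem 7]{TZ}.

\begin{maintheo}[Biane]\label{BIANE}
Let $G$ be semisimple, and let $\mu\in N\lambda+\Lambda^*$ be dominant with
$|\mu|=O(N^{1/2})$. Then
\begin{multline*}
a_N(\lambda;\mu)=
\frac{|\Pi(G)|(\dim V_\lambda)^N(\dim V_\mu)
\prod_{\alpha\in\Phi_+}\ip{A_\lambda^{-1}\alpha,\rho}}
{(2\pi)^{m/2}N^{(\dim G)/2}\sqrt{\det A_\lambda}}\\
\times e^{-\ip{A_\lambda^{-1}(\mu+\rho),\mu+\rho}/2N}
\bigl(1+O(N^{-1/2})\bigr).
\end{multline*}
\end{maintheo}

Farther out, the answer involves the Weyl denominator
\[
\Delta(z)=\sum_{w\in W}\sgn(w)e^{\ip{w\rho,z}}
=\prod_{\alpha\in\Phi_+}2\sinh\frac{\ip{\alpha,z}}2,
\]
which is written $\Delta(z/2\pi i)$ in \cite{TZ}.

\begin{maintheo}\label{IRR}
{\rm(a)} If $\nu\in M_\lambda\cap Q(\lambda)^o$ is dominant, then
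\[
a_N(\lambda;N\nu)=\frac{e^{N\delta_\lambda(\nu)}}{(2\pi N)^{m/2}}
\left(\frac{|\Pi(G)|\,\Delta(\tau_\lambda(\nu))\,e^{-\ip{\rho,\tau_\lambda(\nu)}}}
{\sqrt{\det A_\lambda(\nu)}}+O(N^{-1})\right).
\]
{\rm(b)} Fix a compact set $K\subset Q(\lambda)^o$. Uniformly over dominant
$\mu\in N\lambda+\Lambda^*$ such that $x=(\mu+\rho)/N$ lies in $K$,
\[
a_N(\lambda;\mu)=
\frac{|\Pi(G)|\,e^{N\delta_\lambda(x)}\,\Delta(\tau_\lambda(x))}
{(2\pi N)^{m/2}\sqrt{\det A_\lambda(x)}}\bigl(1+O(N^{-1})\bigr).
\]
\end{maintheo}

Part (a) is \cite[Theorem 8]{TZ}; its leading term vanishes on the walls.
Part (b) is not needed for (a) or for the main theorem. Its error is
relative, even on the walls, and it implies Theorem~\ref{BIANE}, which in
\cite{TZ} requires a separate analysis.

\subsection{Statements of results on lattice paths}

\subsubsection{Central limit region}
Put $V(S)=k(0)$, $m_S^*=\mu_P(0)$ and $A=H(0)$.

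\begin{maintheo}\label{PCL}
Let $\gamma=Nm_S^*+d$ be admissible. If $|d|=o(N)$, then
\begin{equation}\label{cl1}
\pcal_N^c(\gamma)=\frac{|\Pi(S)|\,e^{N\delta(\gamma/N)}}
{(2\pi N)^{m/2}\sqrt{\det A}}\Bigl(1+O\Bigl(\frac{1+|d|}N\Bigr)\Bigr).
\end{equation}
If $|d|=O(N^{2/3})$, then
\begin{equation}\label{cl2}
\pcal_N^c(\gamma)=\frac{|\Pi(S)|\,V(S)^Ne^{-\ip{A^{-1}d,d}/2N}}
{(2\pi N)^{m/2}\sqrt{\det A}}\bigl(1+O(\varepsilon_N(d))\bigr).
\end{equation}
\end{maintheo}

For $|d|=O(N^s)$ with $0\le s<1$, the error in \eqref{cl1} is $O(N^{s-1})$.
For $|d|=o(N^s)$, the error in \eqref{cl2} is $O(N^{s-1})$ when
$0\le s\le1/2$, and $o(N^{3s-2})$ when $1/2<s\le2/3$. These are the rates of
\cite[Theorem 9]{TZ}.

\subsubsection{Large deviations region}

\begin{maintheo}[Main theorem]\label{PLD}
Fix a compact set $K\subset P^o$ and $R\ge0$. Uniformly over $x\in K$ and
$f\in X^*$ such that $|f|\le R$ and $Nx+f$ is admissible,
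\[
\pcal_N^c(Nx+f)=
\frac{|\Pi(S)|\,e^{N\delta(x)-\ip{f,\tau(x)}}}
{(2\pi N)^{m/2}\sqrt{\det A(x)}}\bigl(1+O(N^{-1})\bigr).
\]
If $x\in S\cap P^o$ and $c(x)\ge1$, then $\delta(x)>0$.
\end{maintheo}

The case $x\in S$, $f\in L(S)^*$ is \cite[Theorem 10]{TZ}, and the case $f=0$
contains \cite[Proposition 1.6]{TZ}.

\subsection{Organization}
Section~\ref{paths} proves Theorems~\ref{PLD} and~\ref{PCL}, and
Section~\ref{groups} proves Theorems~\ref{WCL}--\ref{IRR}.
Section~\ref{example} treats an example, and Section~\ref{final} compares the
arguments with earlier ones.

\section{Asymptotics of lattice path counts}\label{paths}

\subsection{Two lemmas}\label{prep}

The first lemma is standard. It shows that the quantities in the statements
are well defined.

\begin{lem}\label{moment}
Each $H(\tau)$ is positive definite, and $\mu_P:X\to P^o$ is a
diffeomorphism. Moreover $\nabla\delta(x)=-\tau(x)$ and
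$\nabla^2\delta(x)=-A(x)^{-1}$.
\end{lem}

\begin{proof}
For $\theta\ne0$, the function $\beta\mapsto\ip{\beta,\theta}$ is not constant
on $S$, so its variance $\ip{H(\tau)\theta,\theta}$ is positive. Hence $\mu_P$
is an injective local diffeomorphism. Its values lie in $P^o$ because every
$p_\beta$ is positive. If $x\in P^o$, then
$\max_\beta\ip{\beta-x,\tau}\ge\eta|\tau|$ for some $\eta>0$. So
$\log k(\tau)-\ip{x,\tau}$ tends to infinity with $|\tau|$, and
$\mu_P(\tau)=x$ at its minimum. The chain rule gives the derivatives of
$\delta$.
\end{proof}

The second lemma is the only asymptotic estimate of an integral in this note.

\begin{lem}\label{power}
Let $D\subset\R^m$ be a compact convex neighborhood of $0$, and let
$\phi,b:D\to\C$ be of class $C^4$. Suppose that, for a complex symmetric
matrix $H$ and some $\kappa>0$,
\[
\phi(\theta)=1-\tfrac12\ip{H\theta,\theta}+O(|\theta|^3),\qquad
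|\phi(\theta)|\le e^{-\kappa|\theta|^2}\qquad(\theta\in D).
\]
Put $g(\theta)=e^{-\ip{H\theta,\theta}/2}$. Then, for $N\ge4$,
\[
N^{m/2}\int_D b\,\phi^N\,d\theta=b(0)\int_{\R^m}g\,d\theta+O(N^{-1}).
\]
The constant depends only on $D$, $\kappa$ and a bound for the $C^4$ norms of
$\phi$ and $b$.
\end{lem}

\begin{proof}
Extend $\phi$ and $b$ by zero outside $D$, and put
$r=e^{-\kappa|\theta|^2}$. Comparing quadratic terms at $0$ in
$\operatorname{Re}\phi\le r$ gives
$\frac12\operatorname{Re}\ip{H\theta,\theta}\ge\kappa|\theta|^2$. Thus
$|\phi|,|g|\le r$ on $\R^m$. There are a linear form $b_1$ and a cubic form
$b_3$ such that, on all of $\R^m$,
\[
\phi-g=O(|\theta|^3),\qquad b=b(0)+b_1+O(|\theta|^2),\qquad
b\,(\phi-g)=b_3+O(|\theta|^4).
\]
On $D$ this is Taylor's formula. Outside $D$ it is trivial, since the left
sides are bounded and $|\theta|$ is bounded below. Now \eqref{taylor}, with
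$u=\phi$ and $v=g$, gives
\[
b\,\phi^N=b(0)g^N+\bigl[b_1g^N+Nb_3g^{N-1}\bigr]
+O\bigl((|\theta|^2+N|\theta|^4+N^2|\theta|^6)\,r^{N-2}\bigr).
\]
Integrate over $\R^m$. The first term gives $N^{-m/2}b(0)\int g$. The bracket
is odd and gives zero. Since $r^{N-2}\le e^{-\kappa N|\theta|^2/2}$, the
substitution $\theta=y/\sqrt N$ shows that the last term gives
$O(N^{-m/2-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{PLD}}\label{mainproof}

Choose coordinates in which $L(S)$ and $L(S)^*$ are both $\Z^m$, and let
$D=[-\pi,\pi]^m$. For $\tau\in X$ define
\[
\phi_\tau(\theta)=\sum_{\beta\in S}p_\beta(\tau)e^{i\ip{\beta-\mu_P(\tau),\theta}}
=\frac{k(\tau+i\theta)}{k(\tau)}\,e^{-i\ip{\mu_P(\tau),\theta}}.
\]
Take $\tau=\tau(x)$ and $\gamma=Nx+f$. Any two admissible points differ by an
element of $\Z^m$, so termwise integration gives
\begin{equation}\label{fourier}
\begin{split}
\pcal_N^c(\gamma)
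&=\frac1{(2\pi)^m}\int_Dk(\tau+i\theta)^Ne^{-\ip{\gamma,\tau+i\theta}}\,d\theta\\
&=\frac{e^{N\delta(x)}}{(2\pi)^m}\int_De^{-\ip{f,\tau+i\theta}}\,
\phi_\tau(\theta)^N\,d\theta .
\end{split}
\end{equation}

We check the hypotheses of Lemma~\ref{power}. By the definition of mean and
covariance,
$\phi_\tau(\theta)=1-\frac12\ip{H(\tau)\theta,\theta}+O(|\theta|^3)$. As
$\tau$ ranges over a compact set, all $p_\beta(\tau)$ exceed some $p>0$. For
some $n$, each coordinate vector of $\Z^m$ is a sum of at most $n$
differences $\beta-\beta'$. Since $|\sin(s+t)|\le|\sin s|+|\sin t|$,
\[
2(1-|\phi_\tau|)\ge1-|\phi_\tau|^2
=2\sum_{\beta,\beta'}p_\beta p_{\beta'}\sin^2\frac{\ip{\beta-\beta',\theta}}2
\ge\frac{2p^2}{n^2}\max_j\,\sin^2\frac{\theta_j}2 .
\]
Hence, with $\kappa=p^2/(m\pi^2n^2)$,
\begin{equation}\label{major}
|\phi_\tau(\theta)|\le1-\kappa\dist(\theta,2\pi L(S))^2\qquad(\theta\in X).
\end{equation}
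On $D$ the right side is $1-\kappa|\theta|^2\le e^{-\kappa|\theta|^2}$.

So Lemma~\ref{power} applies to \eqref{fourier}, with
$b=e^{-\ip{f,\tau+i\theta}}$, uniformly for $x\in K$ and $|f|\le R$. A basis
of $L$ spans a cell of volume $|\Pi(S)|$ in our coordinates, so
\begin{equation}\label{gauss}
\int_{\R^m}e^{-\ip{A(x)\theta,\theta}/2}\,d\theta
=\frac{(2\pi)^{m/2}|\Pi(S)|}{\sqrt{\det A(x)}}.
\end{equation}
Both this number and $b(0)=e^{-\ip{f,\tau}}$ are bounded away from zero, so
the error $O(N^{-1})$ is also a relative error. This proves the formula.
Finally, if $x\in S\cap P^o$, then
$e^{\delta(x)}=\sum_\beta c(\beta)e^{\ip{\beta-x,\tau}}>c(x)$. \qed

\subsection{Proof of Theorem \ref{PCL}}

Apply Theorem~\ref{PLD} with $f=0$ and $x=m_S^*+d/N$, which for large $N$ lies
in a fixed compact neighborhood of $m_S^*$ in $P^o$. Since $\tau(m_S^*)=0$,
Lemma~\ref{moment} and Taylor's formula give
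\begin{equation}\label{expand}
\begin{split}
\det A(x)&=(\det A)\bigl(1+O(|d|/N)\bigr),\\
N\delta(x)&=N\log V(S)-\ip{A^{-1}d,d}/2N+O(|d|^3/N^2).
\end{split}
\end{equation}
The first line yields \eqref{cl1}. If $|d|=O(N^{2/3})$, the remainder in the
second line is bounded, and exponentiating yields \eqref{cl2}. \qed

\section{Application to multiplicities in tensor powers}\label{groups}

\subsection{Multiplicities as path counts}

We use the following textbook facts \cite[Chapter VI]{BD}. The weights of
$V_\lambda$ lie in $\lambda+\Lambda^*$, their multiplicities are
$W$-invariant, and $\rho-w\rho\in\Lambda^*$. Weyl's formulas state that the
characters $\chi_\mu$ and the dimensions satisfy
\[
\Delta\,\chi_\mu=\sum_{w\in W}\sgn(w)e^{w(\mu+\rho)},\qquad
\dim V_\mu=\prod_{\alpha\in\Phi_+}
\frac{\ip{\mu+\rho,\alpha^\vee}}{\ip{\rho,\alpha^\vee}}.
\]

\begin{lem}\label{dict}
For the data \eqref{data} we have $L(S)^*=\Lambda^*$ and
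$m_N(\lambda;\nu)=\pcal_N^c(\nu-N\lambda)$. For dominant $\mu$,
\begin{equation}\label{alt}
a_N(\lambda;\mu)=\sum_{w\in W}\sgn(w)\,m_N(\lambda;\mu+\rho-w\rho).
\end{equation}
\end{lem}

\begin{proof}
Differences of weights lie in $\Lambda^*$. Conversely, a root vector for
$\alpha$ acts nontrivially on $V_\lambda$, since otherwise the simple ideal
containing it would act trivially. So $\alpha$ is a difference of two weights.
The formula for $m_N$ follows by expanding $\chi_\lambda^N$. Both sides of
\eqref{alt} equal the coefficient of $e^{\mu+\rho}$ in
$\Delta\chi_\lambda^N$.
\end{proof}

\subsection{Proof of Theorems \ref{WCL}, \ref{WLD} and \ref{IRR}(a)}

By Lemma~\ref{dict}, the formulas of Theorems~\ref{WCL} and~\ref{WLD} are
those of Theorems~\ref{PCL} and~\ref{PLD} for the data \eqref{data}. The point
$Q^*(\lambda)$ is fixed by $W$, so it annihilates every coroot, and it is zero
if $G$ is semisimple. For Theorem~\ref{IRR}(a), insert Theorem~\ref{WLD} into
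\eqref{alt}, with $x=\nu$ and $f=\rho-w\rho$, and use
$\sum_w\sgn(w)e^{-\ip{\rho-w\rho,\tau}}=e^{-\ip{\rho,\tau}}\Delta(\tau)$. \qed

\subsection{Proof of Theorem \ref{IRR}(b)}

We show that the error in Lemma~\ref{power} is an alternating holomorphic
function of $\tau$, and can therefore be divided by $\Delta$.

Insert \eqref{fourier} into \eqref{alt}, with $Nx=\mu+\rho$ and $f=-w\rho$.
This gives
\begin{equation}\label{irrint}
a_N(\lambda;\mu)=\frac{e^{N\delta_\lambda(x)}}{(2\pi)^m}
\int_D\Delta(\tau+i\theta)\,\phi_\tau(\theta)^N\,d\theta,
\qquad\tau=\tau_\lambda(x).
\end{equation}
The integrand is $2\pi\Lambda$-periodic, so $D$ may be any fundamental domain.
Give $X$ a $W$-invariant Euclidean norm, keeping the same measure, and take
\[
D=\{\theta\in X:|\theta|=\dist(\theta,2\pi\Lambda)\}.
\]
This is a compact, convex, $W$-invariant neighborhood of $0$. Let
$B\subset X$ be a closed ball of positive radius about $0$ containing
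$\tau_\lambda(K)$. By \eqref{major} and the equivalence of norms, there is
$\kappa>0$ with $|\phi_\sigma(\theta)|\le1-\kappa|\theta|^2$ for $\sigma\in B$
and $\theta\in D$.

Let $U$ be the open $\eta$-neighborhood of $B$ in $X\otimes\C$. For small
$\eta$, $k$ has no zero on $\overline U$. Then $\phi_\tau$ and $H(\tau)$ are
holomorphic in $\tau$, and
$\phi_\tau=1-\frac12\ip{H(\tau)\theta,\theta}+O(|\theta|^3)$ continues to
hold. If $\sigma\in B$ and $|\tau-\sigma|<\eta$, then $\phi_\tau-\phi_\sigma$
and its gradient vanish at $\theta=0$, and its second derivatives are
$O(\eta)$ on $D$. After shrinking $\eta$, we therefore have
\[
|\phi_\tau(\theta)|\le1-\kappa|\theta|^2+O(\eta)|\theta|^2
\le e^{-\kappa|\theta|^2/2}\qquad(\tau\in U,\ \theta\in D).
\]
By Lemma~\ref{power}, the holomorphic function
\[
E_N(\tau)=N^{m/2}\int_D\Delta(\tau+i\theta)\phi_\tau(\theta)^N\,d\theta
-\Delta(\tau)\int_Xe^{-\ip{H(\tau)\theta,\theta}/2}\,d\theta
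\]
is $O(N^{-1})$ uniformly on $U$. The $W$-invariance of the multiplicities
gives $\phi_{w\tau}(w\theta)=\phi_\tau(\theta)$. The substitution
$\theta\mapsto w\theta$ then shows that $E_N(w\tau)=\sgn(w)E_N(\tau)$. In
particular $E_N(\tau)=0$ whenever $\ip{\alpha,\tau}=0$ for some root $\alpha$.

Fix $v\in X$ with $|v|<\eta$ and $\ip{\alpha,v}\ne0$ for all roots $\alpha$.
For $\tau\in B$, the function $h(z)=E_N(\tau+zv)$ is holomorphic near the
closed unit disc. It vanishes at each of the real points
$z_\alpha=-\ip{\alpha,\tau}/\ip{\alpha,v}$, $\alpha\in\Phi_+$, that lies in
the disc. No two positive roots are proportional, so these points are distinct
for $\tau$ outside finitely many hyperplanes. For such $\tau$, divide $h$ by
the factors $(z-z_\alpha)/(1-z_\alpha z)$ with $|z_\alpha|<1$, which have
modulus one on the unit circle. The maximum principle gives
\[
|E_N(\tau)|\le\sup_U|E_N|\prod_{|z_\alpha|<1}|z_\alpha|
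\le\sup_U|E_N|\prod_{\alpha\in\Phi_+}|z_\alpha|
=O(N^{-1})\,|\Delta(\tau)|,
\]
where the last step uses $|t|\le|2\sinh(t/2)|$. By continuity, the resulting
bound holds for all $\tau\in B$. Together with \eqref{irrint} and
\eqref{gauss}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{BIANE}}

Here $Q^*(\lambda)=0$ and $x=(\mu+\rho)/N=O(N^{-1/2})$. The map $\tau_\lambda$
commutes with $W$, vanishes at $0$, and has differential $A_\lambda^{-1}$
there. So the smooth function
$y\mapsto2\sinh\frac12\ip{\alpha,\tau_\lambda(y)}$ changes sign under the
reflection in $\alpha$. Near $0$ it therefore equals
$\ip{y,\alpha^\vee}q_\alpha(y)$ with $q_\alpha$ smooth. Differentiating at $0$
gives $q_\alpha(0)\ip{y,\alpha^\vee}=\ip{A_\lambda^{-1}\alpha,y}$ for all $y$,
and in particular $q_\alpha(0)\neq0$. By Weyl's dimension formula,
\[
\begin{split}
\Delta(\tau_\lambda(x))
&=\bigl(1+O(|x|)\bigr)\prod_{\alpha\in\Phi_+}q_\alpha(0)\ip{x,\alpha^\vee}\\
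&=\bigl(1+O(N^{-1/2})\bigr)\frac{\dim V_\mu}{N^{|\Phi_+|}}
\prod_{\alpha\in\Phi_+}\ip{A_\lambda^{-1}\alpha,\rho}.
\end{split}
\]
Substitute this, and \eqref{expand} with $d=\mu+\rho$, into
Theorem~\ref{IRR}(b), and use $\dim G=m+2|\Phi_+|$. \qed

\section{Example: the standard representation of $U(2)$}\label{example}

Let $\lambda=(1,0)$, and let $\mu=(\mu_1,\mu_2)$ be dominant with
$\mu_1+\mu_2=N$. Then $x=(p,q)$, where $p=(\mu_1+\frac12)/N$ and
$q=(\mu_2-\frac12)/N$. The group $\Pi(G)$ is trivial, and
\[
e^{\delta_\lambda(x)}=p^{-p}q^{-q},\qquad \det A_\lambda(x)=pq,\qquad
\Delta(\tau_\lambda(x))=\frac{p-q}{\sqrt{pq}}.
\]
As long as $q$ is bounded below by a positive constant, Theorem~\ref{IRR}(b)
reads
\[
a_N(\lambda;\mu)=\frac{p-q}{pq\sqrt{2\pi N}}\;p^{-Np}q^{-Nq}
\bigl(1+O(N^{-1})\bigr).
\]
This agrees with Stirling's formula applied to the exact value
$\frac{\mu_1-\mu_2+1}{\mu_1+1}\binom N{\mu_2}$. On the wall, where $N=2n$ and
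$\mu=(n,n)$, we have $p-q=1/N$, and we recover the asymptotics
$4^n\pi^{-1/2}n^{-3/2}(1+O(n^{-1}))$ of the Catalan numbers.

\section{Final comments}\label{final}

\subsection{Earlier proofs of the main theorem}

The proof in \cite{TZ} finds $|\Pi(S)|$ critical points, introduces a cutoff
and a branch of the logarithm at each, applies \cite[Theorem 7.7.5]{H}, and
checks that the phases of the contributions agree. Probabilistic proofs are
shorter only when they quote a local Edgeworth expansion \cite{BR}, which
contains the difficulty and must be made uniform in the tilt. For a recent
treatment of that uniformity, see \cite[Appendix C]{JLY}.

The closest self-contained proof we know is Trojan's \cite[\S3]{T1}. It
chooses a small radius, bounds the integral away from the maxima, combines the
maxima, estimates the derivatives of a complex logarithm, and splits the
exponential of the remainder into four terms. Trojan also allows $x$ to
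approach the boundary of the polytope, which neither \cite{TZ} nor this note
does. That accounts for part of his work, but the steps just listed remain
when $x$ stays in a compact set.

None of those steps occurs in Section~\ref{paths}. Working with $L(S)$ leaves
a single maximum. The bound \eqref{major} and the inequality \eqref{taylor}
hold globally, so there is no radius to choose, no logarithm of $\phi$ and no
second region. Extension by zero removes the separate estimate of the
Gaussian tail, and the amplitude $b$ handles the shift $f$.

The individual ingredients are old. Quadratic bounds like \eqref{major} are in
\cite[\S7]{Sp}, the identity for $1-|\phi_\tau|^2$ is used in \cite{T1}, and
\eqref{taylor} is the Fourier-side form of the first step of Bergstr\"om's
expansion \cite{Be}. What we contribute is their combination in
Lemma~\ref{power}.

\subsection{Uniformity up to the walls}

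Tate and Zelditch point out that deriving Biane's theorem from \eqref{alt}
requires cancellation among the remainders, and they use Biane's method
instead. The division argument in Section~\ref{groups} supplies this
cancellation. It rests on the classical fact that an alternating function is
divisible by the product of the positive roots.

Postnova and Reshetikhin \cite{PR} take uniformity up to the walls as an
assumption in their derivation of the limiting Plancherel measure. For
$SU(2)$, a uniform formula with relative error $O(N^{-1})$ is due to
Mendon\c{c}a, as reported in \cite{BM}. For isotropic walks on affine
buildings, Trojan \cite{T2} obtains asymptotics along the walls by power
series expansions and the combinatorics of root subsystems. We know of no
earlier proof of Theorem~\ref{IRR}(b) for general $G$.

\begin{thebibliography}{JLY}

\bibitem[BM]{BM} H. Belbachir and J. R. G. Mendon\c{c}a, \emph{Bounded
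compositions and products of chains, or bi$^s$nomials everywhere from de
Moivre's formula to spin multiplicities and constant-sum codes},
arXiv:2610.31865.

\bibitem[Be]{Be} H. Bergstr\"om, \emph{On asymptotic expansions of probability
functions}, Skand. Aktuarietidskr. \textbf{34} (1951), 1--34.

\bibitem[BR]{BR} R. N. Bhattacharya and R. Ranga Rao, \emph{Normal
Approximation and Asymptotic Expansions}, Wiley, 1976.

\bibitem[Bi]{Bi} P. Biane, \emph{Estimation asymptotique des multiplicit\'es
dans les puissances tensorielles d'un $\mathfrak g$-module}, C. R. Acad. Sci.
Paris S\'er. I Math. \textbf{316} (1993), 849--852.

\bibitem[BD]{BD} T. Br\"ocker and T. tom Dieck, \emph{Representations of
Compact Lie Groups}, Springer, 1985.

\bibitem[C]{C} H. Cram\'er, \emph{Sur un nouveau th\'eor\`eme-limite de la
th\'eorie des probabilit\'es}, Actualit\'es Sci. Indust. \textbf{736} (1938),
5--23.

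\bibitem[D]{D} H. E. Daniels, \emph{Saddlepoint approximations in statistics},
Ann. Math. Statist. \textbf{25} (1954), 631--650.

\bibitem[Go]{Go} I. J. Good, \emph{Saddle-point methods for the multinomial
distribution}, Ann. Math. Statist. \textbf{28} (1957), 861--881.

\bibitem[H]{H} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem[JLY]{JLY} Z. Ju, J. Liu and Y. Yin, \emph{Fine-grained complexity
across the computational phase transition}, arXiv:2611.02702.

\bibitem[PR]{PR} O. Postnova and N. Reshetikhin, \emph{On multiplicities of
irreducibles in large tensor product of representations of simple Lie
algebras}, arXiv:1812.11236.

\bibitem[R]{R} W. Richter, \emph{Multi-dimensional local limit theorems for
large deviations}, Theory Probab. Appl. \textbf{3} (1958), 100--106.

\bibitem[Sp]{Sp} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed.,
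Springer, 1976.

\bibitem[TZ]{TZ} T. Tate and S. Zelditch, \emph{Lattice path combinatorics and
asymptotics of multiplicities of weights in tensor powers}, J. Funct. Anal.
\textbf{217} (2004), 402--447; arXiv:math/0305251.

\bibitem[T1]{T1} B. Trojan, \emph{Long time behaviour of random walks on the
integer lattice}, arXiv:1512.09035.

\bibitem[T2]{T2} B. Trojan, \emph{Asymptotic behavior of heat kernels and
Green functions on affine buildings}, arXiv:1310.2288.

\end{thebibliography}

\end{document}
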